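\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\D{\mathcal{D}}
\def\V{\mathcal{V}}
\def\R{\mathbb{R}}
\def\ii{\mathrm{i}}
\def\Ric{\operatorname{Ric}}
\def\dv{\operatorname{div}}
\def\del{\partial}
\def\delbar{\bar{\partial}}
\def\Boxbar{\overline{\Box}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Energy on products of Sasakian manifolds]{Stable and energy minimizing complex structures on products of Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrada and Tolcachier proved that the complex structures $J_{a,b}$ on a product of Sasakian manifolds are critical points of the Dirichlet energy of the metrics $g_{a,b}$, and left their stability open. For compact factors, we prove that $J_{a,b}$ is stable when each factor $S^{2n+1}$ has transverse Ricci curvature at least $(2n+2)r^2$, where $r$ is the length of its Reeb field in the product. The constant $2n+2$ is optimal. If it is raised to $\min\{4n+4,\,2n+44\}$, then $J_{a,b}$ minimizes the energy among all orthogonal almost complex structures. Morimoto's structure is also a minimizer on products of Sasaki-Einstein manifolds with $\lambda_1\geq 4n$. Finally, with no curvature assumption, $J_{a,b}$ is a minimizer after every sufficiently small $\D$-homothety of the factors, and it is not one after a sufficiently large $\D$-homothety.
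\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemannian manifold $(M,g)$, the failure of an orthogonal almost complex structure $I$ to be K\"ahler is measured by its energy
\[ E(I)=\int_M|\nabla I|^2\operatorname{vol}_g. \]
Following Wood \cite{Wood}, the critical points of $E$ are called \emph{harmonic}. A harmonic structure is \emph{stable} if the second variation of $E$ at it is non-negative. We call it a \emph{minimizer} if it has the least energy among all smooth $g$-orthogonal almost complex structures, with no restriction on orientation or homotopy class. Bor, Hern\'andez-Lamoneda and Salvai \cite{BLS} found non-K\"ahler minimizers for conformally flat metrics and, in dimension four, for anti-self-dual ones. Their examples include the Hopf manifolds $\mathbb S^{2n+1}\times\mathbb S^1$.

A much larger supply of harmonic structures comes from Sasakian geometry. By work of Morimoto \cite{Mor}, Tsukada \cite{Tsu} and Watson \cite{Wat}, a product $S_1^{2n_1+1}\times S_2^{2n_2+1}$ of Sasakian manifolds has Hermitian structures $(J_{a,b},g_{a,b})$, with $a,b\in\R$ and $b\neq0$, modelled on the Calabi-Eckmann manifolds. Andrada and Tolcachier \cite[Theorem 4.2]{AT} proved that $J_{a,b}$ is always harmonic for $g_{a,b}$. The case of round spheres is due to Wood \cite{Wood}, and harmonicity for trans-Sasakian factors was later studied in \cite{YGG}. The stability of $J_{a,b}$ is left open in \cite[Remark 4.4]{AT}.

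Our first aim is a sharp curvature criterion for stability. Let $r_1=1$ and $r_2=\sqrt{a^2+b^2}$ be the lengths of the Reeb fields in $g_{a,b}$, and let $\Ric^T_i$ be the transverse Ricci tensor of $S_i$. We show in Theorem \ref{thm:stable} that, for compact factors,
\begin{equation}\label{eq:intro1}
\Ric_i^T\geq(2n_i+2)\,r_i^2\quad(i=1,2)\quad\Longrightarrow\quad J_{a,b}\text{ is stable}.
\end{equation}
For $r_i=1$ the bound is the Sasaki-Einstein value, and Berger spheres show that the constant cannot be lowered in any dimension. In particular, the Calabi-Eckmann structures on products of unit spheres are stable. This disagrees with the instability statement of \cite[\S7]{Wood}, as quoted in \cite{AT}; see Remark \ref{rem:wood}.

Our second aim is to compare $J_{a,b}$ with all competitors. We show in Theorem \ref{thm:min} that
\begin{equation}\label{eq:intro2}
\Ric_i^T\geq\min\{4n_i+4,\,2n_i+44\}\,r_i^2\quad(i=1,2)\quad\Longrightarrow\quad J_{a,b}\text{ is a minimizer}.
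\end{equation}
The constant exceeds the optimal one by at most $42$, so it is asymptotically sharp. As in \cite{BLS}, the proof rests on Bochner formulas, but here nothing is assumed about the Weyl tensor. We have not been able to decide whether the hypothesis of \eqref{eq:intro1} already implies minimality. We prove that it does for the Riemannian product of Sasaki-Einstein manifolds whose first eigenvalues satisfy $\lambda_1(S_i)\geq4n_i$ (Theorem \ref{thm:SE}).

Our third result applies to all compact Sasakian factors and all $(a,b)$. Performing the same $\D$-homothety on both factors changes $g_{a,b}$ but not $J_{a,b}$. Theorem \ref{thm:homothety} says that $J_{a,b}$ is a minimizer when the constant of the homothety is small and, unless both factors are circles, is not a minimizer when it is large. A dependence of this kind on the length of the Reeb field is known for energies of vector fields \cite{GH,PS}.

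In \S\ref{sec:prelim} we collect spectral estimates on a single Sasakian manifold, and in \S\ref{sec:energy} we express $E(I)-E(J_{a,b})$ as a quadratic form in $I$. Stability, minimality and $\D$-homotheties are treated in \S\ref{sec:stable}, \S\ref{sec:min} and \S\ref{sec:homothety}. One algebraic inequality is proved in the Appendix.

\section{Preliminaries on Sasakian manifolds}\label{sec:prelim}

All manifolds are compact and connected. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for pointwise products and norms, and $(\cdot,\cdot)$ and $\|\cdot\|$ for their $L^2$ versions. A skew-symmetric endomorphism $A$ is identified with the $2$-form $\langle A\cdot,\cdot\rangle$ and is given the norm of that form, $|A|^2=\frac12\operatorname{Tr}A^tA$. Thus
\begin{equation}\label{eq:wedge}
\langle A,x\wedge y\rangle=\langle Ax,y\rangle,\qquad [A,x\wedge y]=Ax\wedge y+x\wedge Ay.
\end{equation}
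Other linear maps carry the Hilbert-Schmidt norm.

Let $(S,\varphi,\xi,\eta,g)$ be a Sasakian manifold of dimension $2n+1\geq3$. We use the conventions of \cite{AT}: $\D=\ker\eta$, $\Phi=g(\cdot,\varphi\cdot)$, $d\eta=2\Phi$ and $\nabla\xi=-\varphi$. A sum over $X$ always runs through an orthonormal frame of $\D$. The $\D$-homothety of constant $s>0$ keeps $\varphi$ and replaces $(\xi,\eta,g)$ by $(\xi/s,\,s\eta,\,sg+s(s-1)\eta\otimes\eta)$.

\subsection{Transverse calculus}

Let $D$ be the transverse Levi-Civita connection on $\D$, extended by $D\xi=0$. It preserves $g$ and $\varphi$, and $\D$-homotheties do not change it. Its Ricci tensor is $\Ric^T=\Ric+2g$ on $\D$. We write $\Ric^T\geq\kappa$ for $\Ric^T\geq\kappa g|_\D$; a $\D$-homothety divides $\kappa$ by $s$.

Sections of $\Lambda^*\D^*\otimes\mathbb C$ are called horizontal forms. The symbol $D\psi$ denotes the derivative of $\psi$ \emph{in the directions of $\D$ only}, and $D'\psi$, $D''\psi$ are its $(1,0)$ and $(0,1)$ parts. For the Reeb direction we use the symmetric operator $T=-\ii D_\xi$. On $\D$ we have $\nabla_\xi=D_\xi-\varphi$, so
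\[ \nabla_\xi=\ii(T+p-q)\quad\text{on horizontal $(p,q)$-forms}. \]
Let $d_\D=\del+\delbar$ be the horizontal part of $d$ and let $\delta$ be its adjoint. All adjoints are taken within horizontal forms. Put
\[ \Box=\delbar\delbar^*+\delbar^*\delbar,\qquad\Boxbar=\del\del^*+\del^*\del,\qquad\Delta=d_\D\delta+\delta d_\D. \]
In a unitary frame $\{Z_j\}$ of $\D^{1,0}$, second covariant derivatives satisfy $[D_j,D_k]=0$ and $[D_j,D_{\bar k}]=R^T(Z_j,\bar Z_k)-2\delta_{jk}T$, where $R^T$ is a K\"ahler curvature tensor. The usual K\"ahler computations, with this extra term, give the following known identities (see \cite{Tan}, and also \cite{Sch}):
\begin{gather}
\del^2=\delbar^2=0,\qquad \del\delbar+\delbar\del=-2\ii\,\Phi\wedge T,\qquad\del\delbar^*+\delbar^*\del=0,\label{eq:K1}\\
\Delta=\Box+\Boxbar,\qquad\Box-\Boxbar=2(n-p-q)T\quad\text{on $(p,q)$-forms},\label{eq:K2}\\
\Boxbar=D'^*D',\qquad\Box=D''^*D''+\Ric^T-2qT\quad\text{on $(0,q)$-forms}.\label{eq:W}
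\end{gather}
Here $\Ric^T$ acts as a derivation. Moreover, $T$ commutes with all these operators, and $\Delta$ preserves types and the Lefschetz decomposition. Since $\Delta+T^2$ is elliptic, the $L^2$ horizontal forms are the orthogonal sum of finite-dimensional spaces of smooth joint eigenforms of $\Box$, $\Boxbar$ and $T$. We call these simply \emph{eigenforms}.

We will also use the elementary pointwise inequalities
\begin{equation}\label{eq:elementary}
|d_\D\omega|^2\leq(k+1)|D\omega|^2,\qquad|\delbar\psi|^2\leq(q+1)|D''\psi|^2,\qquad|\delbar^*\chi|^2\leq(n-q)|D'\chi|^2,
\end{equation}
for a $k$-form $\omega$, a $(0,q)$-form $\psi$ and a $(0,q+1)$-form $\chi$.

\subsection{Consequences of a lower Ricci bound}

In this subsection $\Ric^T\geq\kappa>0$.

\begin{lemma}\label{lem:types}
The $(0,1)$-forms have an orthogonal basis of eigenforms $\gamma$, with $\Box\gamma=\lambda\gamma$, $\Boxbar\gamma=x\gamma$ and $T\gamma=\mu\gamma$, such that
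\[ x=\lambda-2(n-1)\mu\geq0,\qquad\lambda\geq\kappa-2\mu, \]
and each $\gamma$ is of one of the following types, where $f$ denotes an eigenfunction.
\begin{enumerate}
\item[\rm(I)] $\gamma=\delbar f$ with $\del f=0$. Then $x=2\mu$, $\mu\geq\kappa/(2n+2)$, and $\del\gamma=-2\ii\mu f\Phi$.
\item[\rm(II)] $\gamma=\delbar f$ with $\del f\neq0$. Then $x-2\mu\geq\max\{\kappa,\kappa+2\mu\}$.
\item[\rm(III)] $\delbar^*\gamma=0$. Then $\lambda\geq2\kappa-4\mu$, that is, $x\geq2\kappa-2(n+1)\mu$.
\end{enumerate}
In all cases $\Delta\del\gamma=(2x+2(n-2)\mu)\del\gamma=(x+\lambda-2\mu)\del\gamma$.
\end{lemma}

\begin{proof}
Each joint eigenspace is the orthogonal sum of its $\delbar$-exact and $\delbar$-coclosed parts. The first two relations and the last one follow from \eqref{eq:K2} and \eqref{eq:W}.

If $\gamma=\delbar f$, then $\Boxbar f=(\lambda-2n\mu)f=(x-2\mu)f$. If $\del f=0$, this gives $2n\mu=\lambda\geq\kappa-2\mu$, and (I) follows using \eqref{eq:K1}. If $\del f\neq0$, then $\delbar\bar f$ is a non-zero eigenform on which $\Box=x-2\mu$ and $T=-\mu$. Hence $x-2\mu\geq\kappa+2\mu$. For $\mu\leq0$ we also have $x-2\mu=\lambda-2n\mu\geq\kappa$, which proves (II).

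In case (III), $\lambda\|\gamma\|^2=\|\delbar\gamma\|^2\leq2\|D''\gamma\|^2\leq2(\lambda-\kappa+2\mu)\|\gamma\|^2$.
\end{proof}

\begin{lemma}\label{lem:pairing}
Let $q\in\{0,1\}$. For every $(0,q)$-form $\psi$ and every $(0,q+1)$-form $\chi$,
\[ |(\delbar\psi,\chi)|\leq\sqrt{\frac{n+1}{\kappa}}\;\|D''\psi\|\,\|D'\chi\|. \]
\end{lemma}

\begin{proof}
We may assume $q<n$. By Lemma \ref{lem:types}, an eigenform of type $(0,q)$ orthogonal to $\ker\delbar$ has $\Box$-eigenvalue $\lambda\geq(q+1)(\kappa-2\mu)$. By \eqref{eq:K2}, also $\lambda\geq2(n-q)\mu$. Eliminating $\mu$ gives
\[ \lambda\geq\lambda_*:=\frac{(q+1)(n-q)\kappa}{n+1}. \]
(For $q=0$ this is the known Lichnerowicz estimate for the Kohn Laplacian; see \cite{LSW}.) Hence $|(\delbar\psi,\chi)|\leq\lambda_*^{-1/2}\|\delbar\psi\|\,\|\delbar^*\chi\|$, and we conclude with \eqref{eq:elementary}.
\end{proof}

Every real horizontal $2$-form splits as
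\begin{equation}\label{eq:split}
\sigma=\beta+\bar\beta+\sigma_0+t\varphi,
\end{equation}
with $\beta$ of type $(0,2)$, $\sigma_0$ primitive of type $(1,1)$, and $t=\langle\sigma,\varphi\rangle/n$.

\begin{lemma}\label{lem:div}
Let $n\geq2$.
\begin{enumerate}
\item[\rm(i)] Every real horizontal $1$-form $w$ satisfies $\|\delta w\|^2+3\|Dw\|^2\geq\kappa\|w\|^2$.
\item[\rm(ii)] Given $\sigma$ as in \eqref{eq:split}, let $\Psi$ be the projection of $\sigma_0$ onto the eigenspaces of $\Delta+T^2$ with eigenvalue less than $2\kappa-9$, and let $\hat\sigma=\sigma-t\varphi-\Psi$. Then $\delta\Psi=0$ and
\[ \|\delta\sigma\|^2+3\|D\sigma\|^2+4\|\nabla_\xi\sigma\|^2\geq(2\kappa-9)\|\hat\sigma\|^2. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $w=\gamma+\bar\gamma$ with $\gamma$ of type $(0,1)$. By \eqref{eq:K2} and \eqref{eq:elementary},
\[ 2(n-1)(T\gamma,\gamma)=(\Box\gamma,\gamma)-\|D'\gamma\|^2\leq2\|D''\gamma\|^2+(n-1)\|D'\gamma\|^2. \]
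Thus $(T\gamma,\gamma)\leq\|D\gamma\|^2$, and \eqref{eq:W} gives $(\Delta w,w)\geq\kappa\|w\|^2-\|Dw\|^2$. Now use $|d_\D w|^2\leq2|Dw|^2$.

(ii) Let $\psi$ be a primitive $(1,1)$-eigenform with $\del^*\psi\neq0$. Then $(\psi,\del\gamma)\neq0$ for some basis element $\gamma$, which cannot be of type (I). The eigenvalue of $\Delta+T^2$ on $\psi$ is therefore $x+\lambda-2\mu+\mu^2$. This is at least $2\kappa$ in type (II), and at least $2\kappa-6\mu+\mu^2\geq2\kappa-9$ in type (III). So $\del^*\Psi=0$, and since $\Psi$ is real, $\delta\Psi=0$.

The left side of the inequality is at least $(\Delta\sigma,\sigma)+4\|\nabla_\xi\sigma\|^2$. This non-negative form is diagonal for the splitting of $\sigma$ into $\beta$, $\bar\beta$, $\sigma_0-\Psi$, $\Psi$ and $t\varphi$. On $\sigma_0-\Psi$ the required bound holds by definition. On $\beta$ it follows from \eqref{eq:W} and $2\kappa-4\mu+4(\mu-2)^2\geq2\kappa-9$.
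\end{proof}

\section{The energy on a product of Sasakian manifolds}\label{sec:energy}

Let $(S_i^{2n_i+1},\varphi_i,\xi_i,\eta_i,g_i)$, $i=1,2$, be Sasakian manifolds with $n_1+n_2\geq1$, and let $M=S_1\times S_2$. Hypotheses on the curvature or spectrum of a factor with $n_i=0$ are regarded as empty. We have
\[ TM=\D_1\oplus\D_2\oplus\V,\qquad\V=\operatorname{span}\{\xi_1,\xi_2\}. \]
The metric $g=g_{a,b}$ makes this splitting orthogonal, equals $g_i$ on $\D_i$, and satisfies
\[ |\xi_1|=r_1=1,\qquad|\xi_2|=r_2=\sqrt{a^2+b^2},\qquad\langle\xi_1,\xi_2\rangle=a. \]
The complex structure $J=J_{a,b}$ equals $\varphi_i$ on $\D_i$ and is determined on $\V$ by $\xi_2=a\xi_1+bJ\xi_1$.

Extend $\varphi_i$ by zero to $TM$, and let $D$ be the product of the connections of \S\ref{sec:prelim}. It preserves $g$, $J$, $\varphi_i$ and $\xi_i$. As before, $DA$ denotes the derivative along $\D_1\oplus\D_2$ only. A sum over $v$ runs through a constant orthonormal basis of $\V$. The formulas for the Levi-Civita connection in \cite[Corollary 3.3]{AT} amount to $\nabla=D+K$, where
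\begin{equation}\label{eq:LC}
K_X=\varphi_iX\wedge\xi_i\quad(X\in\D_i),\qquad K_v=-\langle v,\xi_1\rangle\varphi_1-\langle v,\xi_2\rangle\varphi_2\quad(v\in\V).
\end{equation}
Since $K_XX=K_vv=0$, divergences can be computed with $D$, and we may integrate by parts with it.

For a field $A$ of skew-symmetric endomorphisms of $TM$, define
\begin{align*}
L(A)&=\sum_i\int_M\sum_{X\in\D_i}\langle D_X(A\xi_i),A\varphi_iX\rangle,\\
Q(A)&=\|DA\|^2+4L(A)-2\sum_i\|\varphi_iA\xi_i\|^2+\sum_v\|\nabla_vA\|^2.
\end{align*}

\begin{proposition}\label{prop:energy}
Every orthogonal almost complex structure $I$ on $(M,g)$ satisfies
\[ E(I)-E(J)=Q(I)=Q(I-J). \]
\end{proposition}

\begin{proof}
Let $X\in\D_i$ be a unit vector. By \eqref{eq:wedge},
\[ [K_X,I]=-I\varphi_iX\wedge\xi_i-\varphi_iX\wedge I\xi_i. \]
The two summands are orthogonal, and each has squared norm $r_i^2-\langle I\xi_i,\varphi_iX\rangle^2$. Since $D_XI$ anticommutes with $I$, each has inner product $\langle D_X(I\xi_i),I\varphi_iX\rangle$ with $D_XI$. Therefore
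\begin{equation}\label{eq:horizontal}
\sum_{X\in\D_i}|\nabla_XI|^2=4n_ir_i^2-2|\varphi_iI\xi_i|^2+\sum_{X\in\D_i}\Big(|D_XI|^2+4\langle D_X(I\xi_i),I\varphi_iX\rangle\Big).
\end{equation}
So $E(I)-Q(I)$ does not depend on $I$. Moreover $DJ=0$, $\nabla_vJ=0$, $\varphi_iJ\xi_i=0$, and $\sum_X\langle D_X(A\xi_i),J\varphi_iX\rangle$ is a divergence. Hence $L(A+J)=L(A)$ and $Q(A+J)=Q(A)$ for all $A$. In particular $Q(J)=0$, and the result follows.
\end{proof}

Along a path $I_t=J+tA+O(t^2)$ we get $E(I_t)=E(J)+t^2Q(A)+O(t^3)$. This recovers the harmonicity of $J$ in the compact case. It also shows that $J$ is stable if and only if $Q(A)\geq0$ for all skew-symmetric $A$ that anticommute with $J$.

\section{Stability of \texorpdfstring{$J_{a,b}$}{J}}\label{sec:stable}

\begin{theorem}\label{thm:stable}
Let $S_1$ and $S_2$ be compact Sasakian manifolds and let $a,b\in\R$, $b\neq0$. If $\Ric_i^T\geq(2n_i+2)r_i^2$ for $i=1,2$, then $J_{a,b}$ is stable with respect to $g_{a,b}$.
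\end{theorem}

We first rewrite $Q$ in terms of forms. A skew-symmetric $A$ that anticommutes with $J$ is a $2$-form of type $(2,0)+(0,2)$, so it vanishes on $\V\times\V$. It corresponds to an arbitrary pair $(\gamma,\beta)$ of forms on $\D_1\oplus\D_2$, where $\gamma=\sqrt2\,A(\xi_1,\cdot)^{0,1}$ and $\beta$ is the $(0,2)$-part of the restriction of $A$. According to the factors involved, we write $\gamma=\gamma_1+\gamma_2$ and $\beta=\beta_{11}+\beta_{12}+\beta_{22}$. A subscript $i$ on $\delbar$, $D'$, $D''$ or $T$ indicates differentiation along $S_i$.

\begin{lemma}\label{lem:hessian}
There are complex constants $c_i$ with $|c_i|=r_i$ such that
\begin{align*}
\tfrac12Q(A)={}&\|D\gamma\|^2+\|D\beta\|^2+\sum_v\big(\|\nabla_v\gamma\|^2+\|\nabla_v\beta\|^2\big)\\
&+\sum_i\Big(2\sqrt2\operatorname{Re}\big[c_i(\delbar_i\gamma,\beta)\big]-r_i^2\|\gamma_i\|^2\Big).
\end{align*}
\end{lemma}

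\begin{proof}
We have $|A|^2=2|\gamma|^2+2|\beta|^2$, and the correspondence commutes with $D$ and $\nabla_v$. Since $A\xi_2=(a-bJ)A\xi_1$, we can write $A(\xi_i,\cdot)^{0,1}=c_i'\gamma/\sqrt2$ with $|c_i'|=r_i$. Then $|\varphi_iA\xi_i|=r_i|\gamma_i|$. Let $Z_j$ and $Z_k$ run through unitary frames of $\D_i^{1,0}$ and $(\D_1\oplus\D_2)^{1,0}$, respectively. The $i$-th integrand of $L(A)$ is
\[ 2\operatorname{Re}\sum_{j,k}(D_{\bar j}A)(\xi_i,\bar Z_k)\,A(\ii Z_j,Z_k)=\sqrt2\operatorname{Re}\big[\ii c_i'\langle\delbar_i\gamma,\beta\rangle\big]. \]
Take $c_i=\ii c_i'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $\{i,j\}=\{1,2\}$. Then $(\delbar_i\gamma,\beta)=(\delbar_i\gamma_i,\beta_{ii})+(\delbar_i\gamma_j,\beta_{12})$. On each copy of $S_i$ in $M$, we can regard $\gamma_j$ as a function and $\beta_{12}$ as a $(0,1)$-form, both with values in a fixed Hermitian vector space. Lemma \ref{lem:pairing}, with $\kappa=(2n_i+2)r_i^2$, gives
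\[ 2\sqrt2\,r_i|(\delbar_i\gamma,\beta)|\leq2\|D_i''\gamma_i\|\,\|D_i'\beta_{ii}\|+2\|D_i''\gamma_j\|\,\|D_i'\beta_{12}\|\leq\|D_i''\gamma\|^2+\|D_i'\beta\|^2. \]
By \eqref{eq:LC}, $\nabla_{\xi_i}\gamma_i=\ii(T_i-r_i^2)\gamma_i$. Hence
\[ \tfrac12Q(A)\geq\sum_i\Big(\|D_i'\gamma_i\|^2+r_i^{-2}\|(T_i-r_i^2)\gamma_i\|^2-r_i^2\|\gamma_i\|^2\Big). \]
On each copy of $S_i$, the $i$-th summand is diagonal in the basis of Lemma \ref{lem:types}, with entries $x-2\mu+\mu^2/r_i^2$. In types (I) and (II) these are non-negative because $x\geq2\mu$. In type (III) they are clearly non-negative if $\mu\geq2r_i^2$. If $\mu<2r_i^2$, then
\[ x\geq2(n_i+1)(2r_i^2-\mu)\geq\frac{\mu}{r_i^2}\,(2r_i^2-\mu), \]
which is the required inequality.
\end{proof}

The constant is optimal. Let $\mathbb S_s^{2n+1}$ be the Berger sphere obtained from the unit sphere by the $\D$-homothety of constant $s$. It has $\Ric^T=(2n+2)/s$.

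\begin{proposition}\label{prop:berger}
Let $a=0$. If $S_i=\mathbb S_s^{2n+1}$ with $n\geq1$ and $sr_i^2>1$, then $J_{0,b}$ is unstable, whatever the other factor is. Consequently, for $n_1,n_2\geq1$, the structure $J_{0,b}$ on $\mathbb S_{s_1}^{2n_1+1}\times\mathbb S_{s_2}^{2n_2+1}$ is stable if and only if $s_1\leq1$ and $s_2b^2\leq1$.
\end{proposition}

\begin{proof}
Put $k=1/s$, $r=r_i$ and $\tau=k/r^2<1$. Take independent complex linear functions $f_1,f_2$ on the sphere with $\del f_l=0$, so that $Tf_l=kf_l$. Let $\gamma=f_1\delbar f_2-f_2\delbar f_1\neq0$. By \eqref{eq:K1}, $\del\gamma=0$, that is, $D'\gamma=0$. So $\delbar^*\gamma=0$, $T\gamma=2k\gamma$ and $\Box\gamma=4(n-1)k\gamma$. From \eqref{eq:K2} and \eqref{eq:W},
\[ \|D\gamma\|^2=2(n-1)k\|\gamma\|^2,\qquad\|\delbar\gamma\|^2=4(n-1)k\|\gamma\|^2,\qquad\|D\delbar\gamma\|^2=4k\|\delbar\gamma\|^2. \]
Pull $\gamma$ back to $M$ and normalize it so that $\|\gamma\|=1$. Let $\beta$ be the constant multiple of $\delbar\gamma$ with $\|\beta\|^2=(n-1)\tau/2$ and $c_i(\delbar\gamma,\beta)\leq0$. Since $a=0$, all derivatives along the other factor in Lemma \ref{lem:hessian} vanish. We obtain
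\begin{align*}
\frac{Q(A)}{2r^2}&=2(n-1)\tau+(2\tau-1)^2-1+2(n-1)\tau\big(\tau+(\tau-1)^2\big)-4(n-1)\tau\\
&=-2\tau(1-\tau)\big(2+(n-1)\tau\big)<0.
\end{align*}
The last statement now follows from Theorem \ref{thm:stable}.
\end{proof}

\begin{remark}\label{rem:wood}
By Theorem \ref{thm:stable}, $J_{a,b}$ is stable on every product of Sasaki-Einstein manifolds when $a^2+b^2\leq1$. According to \cite[Remark 4.4]{AT}, it is stated in \cite[\S7]{Wood} that the round Calabi-Eckmann manifolds are unstable, except possibly $\mathbb S^1\times\mathbb S^3$ and $\mathbb S^3\times\mathbb S^3$. Theorem \ref{thm:stable} shows that they are all stable. For the Hopf manifolds, the instability statement is already contradicted by \cite[\S3.2]{BLS}.
\end{remark}

\section{Minimality of \texorpdfstring{$J_{a,b}$}{J}}\label{sec:min}

Set $c(n)=\min\{4n+4,\,2n+44\}$.

\begin{theorem}\label{thm:min}
Let $S_1$ and $S_2$ be compact Sasakian manifolds and let $a,b\in\R$, $b\neq0$. If $\Ric_i^T\geq c(n_i)r_i^2$ for $i=1,2$, then $E(I)\geq E(J_{a,b})$ for every $g_{a,b}$-orthogonal almost complex structure $I$.

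If moreover $n_1,n_2\geq2$ and both curvature inequalities are strict, then equality holds exactly for $I=\sigma_1\oplus\sigma_2\oplus(\pm J_{a,b}|_\V)$, where $\sigma_i$ is a transversely parallel orthogonal complex structure on $\D_i\to S_i$ that commutes with $\varphi_i$.
\end{theorem}

The proof reduces to an inequality on one Sasakian manifold $S^{2n+1}$, $n\geq1$. Let $W$ be a Euclidean vector space and let $I$ be an orthogonal complex structure on the bundle $TS\oplus W$. Extend $D$ and $\nabla$ trivially to $W$, so that $\nabla_X=D_X+\varphi X\wedge\xi$ for $X\in\D$. Write
\[ I\xi=u+h,\qquad IX=\sigma X-\langle u,X\rangle\xi+wX\quad(X\in\D), \]
with $u,\sigma X\in\D$ and $h,wX\in W$. Let $I_W$ be the remaining block $W\to W$. Then
\begin{equation}\label{eq:blocks}
2|\sigma|^2+|u|^2+|w|^2=2n,\qquad|DI|^2=|D\sigma|^2+|Du|^2+|Dw|^2+|Dh|^2+|DI_W|^2.
\end{equation}
Define
\begin{equation}\label{eq:F1}
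F(I)=\int_S\Big(\sum_X|\nabla_XI|^2-4n\Big)+\|\nabla_\xi u\|^2+\|\nabla_\xi\sigma\|^2.
\end{equation}
The computation of \eqref{eq:horizontal} shows that
\begin{equation}\label{eq:F2}
\begin{split}
F(I)={}&\|DI\|^2-2\|u\|^2+\|\nabla_\xi u\|^2+\|\nabla_\xi\sigma\|^2\\
&+4\int_S\sum_X\big(\langle D_Xu,\sigma\varphi X\rangle+\langle D_Xh,w\varphi X\rangle\big).
\end{split}
\end{equation}
We will show that $F(I)\geq0$ when $\Ric^T\geq c(n)$.

\subsection{The bound \texorpdfstring{$4n+4$}{4n+4}}

For any $u\in\Gamma(\D)$ and any real horizontal $2$-form $\sigma$, put
\[ G(u,\sigma)=\|Du\|^2+\|\nabla_\xi u\|^2+\|D\sigma\|^2+\|\nabla_\xi\sigma\|^2+4\int_S\sum_X\langle D_Xu,\sigma\varphi X\rangle. \]

\begin{lemma}\label{lem:G}
If $\Ric^T\geq\kappa=(2n+2)k$ with $k\geq1$, then
\[ G(u,\sigma)\geq\min\Big\{\kappa+1-4n,\ k^2+1-\frac8{2n+k}\Big\}\,\|u\|^2. \]
\end{lemma}

\begin{proof}
Regard $u$ as a $1$-form. The last term of $G$ is then $4(d^cu,\sigma)$, where $d^c=\ii(\delbar-\del)$. Write $u=u_1+u_2+u_3$ with $u_l=\gamma_l+\bar\gamma_l$, where now $\gamma_1,\gamma_2,\gamma_3$ are the components of $\gamma=u^{0,1}$ of types (I), (II), (III). We bound from below the terms of $G$ that contain each part of $\sigma$ in \eqref{eq:split}.

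\emph{The part $\beta$.} We have $\delbar\gamma=\delbar\gamma_3$. By \eqref{eq:elementary}, the contribution is at least
\[ 2\|D\beta\|^2-8\sqrt{n-1}\,\|\gamma_3\|\,\|D\beta\|\geq-4(n-1)\|u_3\|^2. \]

\emph{The part $t\varphi$.} The contribution is $n\|Dt\|^2+n\|Tt\|^2+4(Dt,u)$. Let $t_1$ be the projection of $t$ onto $\ker\Box+\ker\Boxbar$, and let $t_2=t-t_1$. Then $(Dt,u)=(Dt_1,u_1)+(Dt_2,u_2)$. A non-constant eigenfunction in $\ker\Box+\ker\Boxbar$ has $\Delta=2n|\mu|$ and $|\mu|\geq k$. So $n\|Tt_1\|^2\geq\frac k2\|Dt_1\|^2$, and the contribution is at least
\[ -\frac8{2n+k}\|u_1\|^2-\frac4n\|u_2\|^2. \]

\emph{The part $\sigma_0$.} It occurs only for $n\geq2$. Let $\psi$ be a real primitive $(1,1)$-form, and let $B^+$ and $B^-$ be the parts of $D_j\psi_{l\bar m}$ that are symmetric and skew-symmetric in $j,l$. Then $|\del\psi|^2=2|B^-|^2$. As $\psi$ is primitive, the trace of $B^\pm$ over $j,\bar m$ has norm $\frac12|\delbar^*\psi|$. The Cauchy-Schwarz inequality gives $|\delbar^*\psi|^2\leq2(n\pm1)|B^\pm|^2$. The bound with the minus sign, and the average of the two bounds, yield
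\begin{equation}\label{eq:primitive}
\|\delta\psi\|^2\leq\tfrac{n-1}n(\Delta\psi,\psi),\qquad(\Delta\psi,\psi)\leq(n+1)\|D\psi\|^2.
\end{equation}
So the contribution of $\sigma_0$ is at least $(H\sigma_0,\sigma_0)+4(d^cu,\sigma_0)$, where $H=\frac1{n+1}\Delta+T^2$.

Let $\mathcal C$ be the closed span of the forms $\del\theta$ and $\delbar\bar\theta$, with $\theta$ of type (III). It is $H$-invariant and consists of primitive forms. We claim that $H\geq4$ on $\mathcal C$. This is clear on $\del\theta$ if $\mu\geq2$. If $\mu<2$, Lemma \ref{lem:types} shows that the eigenvalue of $H$ is
\[ \frac{2x+2(n-2)\mu}{n+1}+\mu^2\geq4+(2-\mu)^2+\frac{2(n-2)}{n+1}\mu\geq4. \]
Write $\sigma_0=\sigma'+\sigma''$ with $\sigma''\in\mathcal C$ and $\sigma'\perp\mathcal C$. By \eqref{eq:K1}, each $\del\theta$ as above is orthogonal to $\del\delbar f$ for all functions $f$, and to $\delbar\alpha$ for all $(1,0)$-forms $\alpha$. Also, $(d^cu_1)^{1,1}$ is a multiple of $\Phi$. Hence
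\[ (d^cu,\sigma_0)=(d^cu_2,\sigma')+(d^cu_3,\sigma''),\qquad\|(d^cu_3)^{1,1}\|^2=2\|D'\gamma_3\|^2. \]
By \eqref{eq:primitive}, $(d^cu_2,\sigma')^2\leq\|u_2\|^2\|\delta\sigma'\|^2\leq\frac{n^2-1}n\|u_2\|^2(H\sigma',\sigma')$. Together with the claim, this shows that the contribution of $\sigma_0$ is at least
\[ -\Big(4n-\frac4n\Big)\|u_2\|^2-2\|D'\gamma_3\|^2. \]

\emph{Conclusion.} The remaining terms satisfy
\[ \|Du\|^2+\|\nabla_\xi u\|^2\geq2\Big(\|D'\gamma\|^2+\tfrac12\|\delbar\gamma\|^2+\|(T-1)\gamma\|^2\Big). \]
Adding up, $\frac12G$ is bounded below by a form in $\gamma$ that is diagonal in the basis of Lemma \ref{lem:types}. Its entries in the three types are
\begin{align*}
x+(\mu-1)^2-\tfrac8{2n+k}&\geq k^2+1-\tfrac8{2n+k},\\
x+(\mu-1)^2-4n&\geq\kappa+1-4n,\\
\tfrac\lambda2+(\mu-1)^2-4(n-1)&\geq\kappa+1-4n+(\mu-2)^2.
\end{align*}
Since $\|u\|^2=2\|\gamma\|^2$, the lemma follows.
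\end{proof}

\begin{proposition}\label{prop:linear}
If $\Ric^T\geq\kappa\geq4n+4$, then $F(I)\geq0$. If $\kappa>4n+4$, $n\geq2$ and $F(I)=0$, then
\begin{equation}\label{eq:rigid}
DI=0,\qquad u=0,\qquad w=0,\qquad[\sigma,\varphi]=0.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{lem:G} with $k=2$ gives $G(u,\sigma)\geq3\|u\|^2$. Lemma \ref{lem:pairing} with $q=0$ gives
\[ \Big|\int_S\sum_X\langle D_Xh,w\varphi X\rangle\Big|=2\big|\operatorname{Re}(\delbar h,(w\circ\varphi)^{0,1})\big|\leq\sqrt{\tfrac{n+1}\kappa}\,\|Dh\|\,\|Dw\|. \]
By \eqref{eq:blocks} and \eqref{eq:F2},
\[ F(I)\geq\big(G(u,\sigma)-2\|u\|^2\big)+\Big(1-2\sqrt{\tfrac{n+1}\kappa}\Big)\big(\|Dh\|^2+\|Dw\|^2\big)+\|DI_W\|^2\geq0. \]
Suppose that $\kappa>4n+4$ and $F(I)=0$. Then $u=0$, and consequently $DI=0$ and $\nabla_\xi\sigma=0$. For $n\geq2$, Lemma \ref{lem:div} then gives $w=0$ and $\beta=0$.
\end{proof}

\subsection{The bound \texorpdfstring{$2n+44$}{2n+44}}

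Once \eqref{eq:F2} was known, the preceding argument made no use of $I^2=-1$. The next inequality does use it, and this gains a factor of two in high dimensions.

\begin{lemma}\label{lem:pointwise}
Let $C$ be the trace-free symmetric part of the endomorphism $X\mapsto((\nabla_XI)\xi)^\D$ of $\D$. Then
\[ \sum_X|\nabla_XI|^2\geq\frac1n\Big|\sum_X(\nabla_XI)X\Big|^2+2|C|^2. \]
\end{lemma}

\begin{proof}
Put $y=\frac1{2n}\sum_X(\nabla_XI)X$, so that the right side is $R=4n|y|^2+2|C|^2$. Let
\[ B_X=X\wedge y+\xi\wedge CX,\qquad B_X'=IB_XI^{-1}=IX\wedge Iy+I\xi\wedge ICX. \]
Since $\nabla_XI$ anticommutes with $I$,
\[ \sum_X\langle\nabla_XI,B_X-B_X'\rangle=2\sum_X\langle\nabla_XI,B_X\rangle=R. \]
Using $\operatorname{Tr}C=\operatorname{Tr}(\sigma C)=0$, we compute
\begin{align*}
\sum_X|B_X|^2&=2n|y|^2-|y^\D|^2+|C|^2\leq R/2,\\
\sum_X\langle B_X,B_X'\rangle&=|(Iy)^\D|^2-2\langle Iy,Cu\rangle+|Cu|^2\geq0.
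\end{align*}
Thus $\sum_X|B_X-B_X'|^2\leq R$, and the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop:large}
If $n\geq20$ and $\Ric^T\geq\kappa=2n+44$, then $F(I)\geq0$, and $F(I)=0$ implies \eqref{eq:rigid}.
\end{proposition}

\begin{proof}
Write $\sigma=t\varphi+\Psi+\hat\sigma$ as in Lemma \ref{lem:div}. Define $N,p\geq0$ and $\tau$ by
\[ N^2=2\|\hat\sigma\|^2+\|u\|^2+\|w\|^2,\qquad2p^2=\|DI\|^2,\qquad\tau=(Dt,u). \]
Since $D_XI$ anticommutes with $I$, we have $|D_XI|^2\geq2|(D_XI)\xi|^2$. Hence $\|Du\|^2+\|Dh\|^2\leq p^2$. For the same reason,
\[ n|D_Xt|=|\langle D_XI,\varphi\rangle|\leq\tfrac12|D_XI|\,|[\varphi,I]|. \]
Now $\|[\varphi,I]\|^2=4\|\beta+\bar\beta\|^2+\|u\|^2+\|w\|^2\leq2N^2$, and $|u|\leq1$ pointwise. Therefore
\begin{equation}\label{eq:tau}
|\tau|\leq pN/n.
\end{equation}
The endomorphism $\Psi\varphi$ is symmetric, trace-free and divergence-free. In particular
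\begin{equation}\label{eq:Psi}
\int_S\sum_X\langle D_Xu,\Psi\varphi X\rangle=0.
\end{equation}

\emph{Case 1: $p>2.1N$.} Let $N_1^2=N^2-\|u\|^2$, with $N_1\geq 0$. By \eqref{eq:Psi}, the integral in \eqref{eq:F2} differs from $\tau$ by at most $pN_1$. Also $2\|u\|^2=2(N+N_1)(N-N_1)\leq4p(N-N_1)$. So
\[ F(I)\geq2p^2-4pN_1-2\|u\|^2-4|\tau|\geq2p^2-4\big(1+\tfrac1n\big)pN>0. \]

\emph{Case 2: $p\leq2.1N$.} Write $\dv I=\sum_X(D_XI)X$, and similarly for $\hat\sigma$. From $\nabla_X=D_X+\varphi X\wedge\xi$ we get
\[ \sum_X(\nabla_XI)X=\dv I+2nt\,\xi+\varphi u,\qquad((\nabla_XI)\xi)^\D=D_Xu+\sigma\varphi X. \]
The second formula and \eqref{eq:Psi} give $(C,\Psi\varphi)=\|\Psi\varphi\|^2=2\|\Psi\|^2$. Hence $\|C\|^2\geq2\|\Psi\|^2$.

In the first formula, $\langle\dv I,\xi\rangle=-\dv u$ and $(\dv I)^\D=\varphi\operatorname{grad}t+\dv\hat\sigma$. Hence
\[ \Big\|\sum_X(\nabla_XI)X\Big\|^2=\|\dv I\|^2+4n^2\|t\|^2+\|u\|^2+(4n+2)\tau+2(\dv\hat\sigma,\varphi u). \]
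Integrating by parts, $|(\dv\hat\sigma,\varphi u)|\leq\sqrt2\,\|\hat\sigma\|\,\|Du\|\leq pN$. By \eqref{eq:blocks},
\[ 4n\operatorname{vol}(S)=4n\|t\|^2+4\|\Psi\|^2+2N^2. \]
We now insert Lemma \ref{lem:pointwise} into \eqref{eq:F1}. The terms in $\|t\|^2$ and $\|\Psi\|^2$ cancel. With \eqref{eq:tau} and $n\geq20$, we are left with
\[ nF(I)\geq\|\dv I\|^2+4\|\nabla_\xi\sigma\|^2-2nN^2-6.1\,pN. \]
Finally, $\|\dv I\|^2=\|\delta\sigma\|^2+\|\delta u\|^2+\|\delta w\|^2$. Lemma \ref{lem:div}, applied to $\sigma$, to $u$ and to the components of $w$, gives
\[ \|\dv I\|^2+4\|\nabla_\xi\sigma\|^2\geq\big(\kappa-\tfrac92\big)N^2-6p^2. \]
Therefore
\[ nF(I)\geq39.5\,N^2-6p^2-6.1\,pN\geq(39.5-26.46-12.81)N^2=0.23\,N^2. \]
If $F(I)=0$, we are in Case 2 and $N=p=0$, which gives \eqref{eq:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Let $\sigma_i$ be the block $\D_i\to\D_i$ of $I$, let $e_i=\xi_i/r_i$, and let $u_i=(Ie_i)^{\D_i}$. For $v\in\V$, the derivative $\nabla_v$ preserves $\D_1$ and $\D_2$ and annihilates $\xi_1$ and $\xi_2$. Thus $\nabla_v\sigma_i$ and $e_i\wedge\nabla_vu_i$, $i=1,2$, are four mutually orthogonal components of $\nabla_vI$. It follows that
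\begin{equation}\label{eq:slices}
E(I)-E(J)\geq\sum_i\int_M\Big(\sum_{X\in\D_i}|\nabla_XI|^2-4n_ir_i^2+|\nabla_{e_i}u_i|^2+|\nabla_{e_i}\sigma_i|^2\Big).
\end{equation}

Fix $i$ with $n_i\geq1$, and fix a copy of $S_i$ in $M$. The metric $r_i^2g$ induces on it the $\D$-homothetic Sasakian structure of constant $r_i^2$, which has $\Ric^T\geq c(n_i)$. The normal bundle is trivialized by $D$; call its fibre $W$. By \eqref{eq:LC}, the integral of the $i$-th integrand in \eqref{eq:slices} over this copy is a positive multiple of $F(I)$. Since $c(n)=4n+4$ for $n\leq20$, Propositions \ref{prop:linear} and \ref{prop:large} show that it is non-negative. Hence $E(I)\geq E(J)$.

Under the additional hypotheses, $E(I)=E(J)$ forces \eqref{eq:rigid} on all copies of both factors. So $I=\sigma_1\oplus\sigma_2\oplus(\pm J|_\V)$, with $DI=0$ and $[\sigma_i,\varphi_i]=0$. For any such $I$ we have $Q(I)=\sum_v\|D_vI\|^2$. This vanishes exactly when $I$ is $D$-parallel in all directions, which is the stated condition.
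\end{proof}

\subsection{Sasaki-Einstein factors}

Let $\lambda_1(S)$ be the first positive eigenvalue of the Laplace-Beltrami operator. A bound on $\lambda_1$ allows us to reach the value $\Ric^T=2n+2$.

\begin{theorem}\label{thm:SE}
Let $S_1$ and $S_2$ be compact Sasaki-Einstein manifolds with $\lambda_1(S_i)\geq4n_i$. Then Morimoto's structure $J_{0,1}$ is a minimizer for the product metric.
\end{theorem}

\begin{proof}
For the product metric, the energy is the sum of the energies along the two factors. So it suffices to prove $\|\nabla I\|^2\geq4n\operatorname{vol}(S)$ for $S=S_i$, $n=n_i\geq1$, and every orthogonal complex structure $I$ on $TS\oplus W$. Here $\nabla$ is taken in all directions of $S$. Let $\Theta=\sigma+\xi\wedge u$ be the block $TS\to TS$ of $I$, and let $\theta$ be the block $TS\to W$. Then $2|\Theta|^2+|\theta|^2=2n+1$. Also $|\theta|^2\geq1$, because $\Theta$ has non-trivial kernel.

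We have $\Ric=2ng$. The Hodge Laplacian is at least $4n$ on exact $1$-forms by hypothesis. The same holds on coclosed $1$-forms $\alpha$, since
\[ \tfrac12\|d\alpha\|^2\leq\|\nabla\alpha\|^2=\|d\alpha\|^2-2n\|\alpha\|^2. \]
By Bochner's formula, $\nabla^*\nabla\geq2n$ on all $1$-forms.

Next, $\|\nabla\Theta\|^2\geq2\|\Theta\|^2$. For $n=1$ this follows by applying the Hodge star. For $n\geq2$ we use
\[ \nabla_X\Theta=(D_X\sigma-\varphi X\wedge u)+\xi\wedge(D_Xu+\sigma\varphi X),\qquad X\in\D. \]
After one integration by parts this gives $\|\nabla\Theta\|^2=G(u,\sigma)+2\|\sigma\|^2+(2n-1)\|u\|^2$. Lemma \ref{lem:G} with $k=1$ gives $G(u,\sigma)\geq(3-2n)\|u\|^2$, as required. Altogether,
\[ \|\nabla I\|^2\geq2\|\Theta\|^2+2n\|\theta\|^2=\int_S\big(2n+1+(2n-1)|\theta|^2\big)\geq4n\operatorname{vol}(S).\qedhere \]
\end{proof}

\begin{example}
The Laplace-Beltrami operator is $\Delta+T^2$. On a Sasaki-Einstein manifold, Lemma \ref{lem:types} shows that each of its positive eigenvalues is either at least $4n+4$ or of the form $\mu(\mu+2n)$, where $\mu\geq1$ is an eigenvalue of $T$. So $\lambda_1\geq4n$ holds in the following cases.
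\begin{itemize}
\item The Reeb flow has period at most $\pi$, so that $\mu\geq2$. This covers the unit canonical bundle of every K\"ahler-Einstein Fano manifold, where the period is $2\pi/(n+1)$.
\item $S$ is $3$-Sasakian and is not the unit sphere. Here $\mu$ is an integer, and Obata's theorem \cite{Ob} excludes $\mu=1$.
\item $S$ is $\mathbb S^2\times\mathbb S^3$ with its homogeneous Sasaki-Einstein metric. The period is $4\pi/3$, so $\lambda_1\geq33/4$.
\end{itemize}
For arbitrary Sasaki-Einstein factors and arbitrary $(a,b)$, Theorem \ref{thm:min} applies after $\D$-homotheties whose constants satisfy $s_ir_i^2\leq\max\{\frac12,\frac{n_i+1}{n_i+22}\}$.
\end{example}

\section{Arbitrary factors and \texorpdfstring{$\D$}{D}-homotheties}\label{sec:homothety}

Applying the $\D$-homothety of constant $s$ to both factors leaves $J_{a,b}$ unchanged and turns $g=g_{a,b}$ into
\[ g^s_{a,b}=s\,g|_{\D_1\oplus\D_2}+s^2g|_\V. \]

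\begin{theorem}\label{thm:homothety}
Let $S_1$ and $S_2$ be any compact Sasakian manifolds with $n_1+n_2\geq1$, and let $a,b\in\R$, $b\neq0$. There are constants $0<s_-\leq s_+<\infty$ such that $J_{a,b}$ is a minimizer for $g^s_{a,b}$ when $s\leq s_-$, and is not a minimizer when $s>s_+$.
\end{theorem}

We need to know the sign of the terms of $Q$ that contain no derivatives. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:potential}
For every orthogonal complex structure $I$ on a tangent space of $(M,g)$,
\[ P(I):=\sum_v|[K_v,I]|^2-2\sum_i|\varphi_iI\xi_i|^2\geq0. \]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:homothety}]
Put $\varepsilon=\sqrt s$. Multiplication by $\varepsilon^{-1}$ on $\D_1\oplus\D_2$ and by $\varepsilon^{-2}$ on $\V$ is a $D$-parallel isometry $(TM,g)\to(TM,g^s_{a,b})$. It commutes with $J$ and $\varphi_i$, and it sends the old Reeb fields to the new ones. We use it to identify the orthogonal almost complex structures of the two metrics. By Proposition \ref{prop:energy}, the difference $E(I)-E(J)$ for $g^s_{a,b}$ is a positive multiple of
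\begin{equation}\label{eq:eps}
\|DI\|^2+\varepsilon^{-2}\sum_v\|D_vI\|^2+4\varepsilon L(I)+2\sum_v(D_vI,[K_v,I])+\varepsilon^2\int_MP(I),
\end{equation}
where all quantities refer to $g$.

\emph{Small $s$.} Let $\varepsilon\leq1$, and denote the sum of the first two terms of \eqref{eq:eps} by $Y^2$, with $Y\geq0$. Let $I_0$ be the $L^2$ projection of $I$ onto the endomorphisms that are $D$-parallel in all directions. The connection Laplacian of $D$ is elliptic, so $\|I-I_0\|\leq C_1Y$ with $C_1$ independent of $I$ and $\varepsilon$. The functions $\sum_X\langle D_X(I\xi_i),I_0\varphi_iX\rangle$ and $\langle D_vI,[K_v,I_0]\rangle$ are divergences. Hence, in the third and fourth terms of \eqref{eq:eps}, the undifferentiated $I$ may be replaced by $I-I_0$. Since $\|DI\|\leq Y$ and $\|D_vI\|\leq\varepsilon Y$, these two terms together are at most $C_2\varepsilon Y^2$ in absolute value, with $C_2$ again independent of $I$ and $\varepsilon$. By Lemma \ref{lem:potential}, \eqref{eq:eps} is non-negative for all $I$ as soon as $C_2\varepsilon\leq1$.

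\emph{Large $s$.} It suffices to find one $I$ with $P(I)=0$ and $L(I)<0$, since then \eqref{eq:eps} tends to $-\infty$ as $\varepsilon\to\infty$. Choose $i$ with $n_i\geq1$, and put $e_1=\xi_i/r_i$ and $e_2=Je_1$. Choose a local unit section $e$ of $\D_i$ such that, at some point, $D_{\varphi_ie}e=-\varphi_ie$ and the derivatives in all orthogonal directions vanish. Near this point, both $\dv e$ and $\langle D_{\varphi_ie}e,\varphi_ie\rangle$ are negative. Let $\psi\not\equiv0$ be a smooth function supported there, with $0\leq\psi\leq1$. Put $f=\cos\psi$, $c=\sin\psi$, $p_1=e$ and $p_2=-\varphi_ie$. Define
\begin{equation}\label{eq:model}
Ie_1=fe_2+cp_1,\quad Ie_2=-fe_1+cp_2,\quad Ip_1=-ce_1-fp_2,\quad Ip_2=-ce_2+fp_1,
\end{equation}
and let $I=J$ on the orthogonal complement of these four vectors. Where $\psi=0$ we have $I=J$, so $I$ extends smoothly to $M$.

For $j\neq i$ we have $[\varphi_j,I]=0$ and $\varphi_jI\xi_j=0$. Moreover $|[\varphi_i,I]|^2=2c^2$ and $|\varphi_iI\xi_i|^2=r_i^2c^2$. Thus $P(I)=0$. In $L(I)$ we may replace $I\varphi_jX$ by $(I-J)\varphi_jX$ for $j=1,2$, and then only $X=e$ and $X=\varphi_ie$ contribute. We find
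\begin{align*}
L(I)&=r_i\int_M\Big((\cos\psi-1)\,e(\psi)+\sin\psi\,(1-\cos\psi)\langle D_{\varphi_ie}e,\varphi_ie\rangle\Big)\\
&=r_i\int_M\Big((\psi-\sin\psi)\dv e+\sin\psi\,(1-\cos\psi)\langle D_{\varphi_ie}e,\varphi_ie\rangle\Big)<0.\qedhere
\end{align*}
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:potential}]
Let $e_1,e_2$ be an orthonormal basis of $\V$, and put $f=\langle Ie_1,e_2\rangle$ and $c=\sqrt{1-f^2}$. If $c=0$, then $\varphi_iI\xi_i=0$ and there is nothing to prove. Otherwise $I$ has the form \eqref{eq:model} for some orthonormal $p_1,p_2\in\D_1\oplus\D_2$. Let $U$ be the orthogonal complement of $e_1,e_2,p_1,p_2$; it is $I$-invariant. Write $K_l=K_{e_l}$ and
\[ K_lp_1=m_lp_2+q_{l1},\qquad K_lp_2=-m_lp_1+q_{l2},\qquad q_{l1},q_{l2}\in U. \]
We have $[K_l,I]e_j=cK_lp_j$. The $U$-components of $[K_l,I]p_1$ and $[K_l,I]p_2$ are $-fq_{l2}-Iq_{l1}$ and $fq_{l1}-Iq_{l2}$. Hence
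\[ |[K_l,I]|^2\geq2c^2m_l^2+2|q_{l1}|^2+2|q_{l2}|^2+4f\langle Iq_{l1},q_{l2}\rangle. \]
Introduce the complex vectors
\begin{align*}
z&=x+\ii y=(q_{11}+q_{22})+\ii(q_{12}-q_{21}),\\
z'&=x'+\ii y'=(q_{11}-q_{22})+\ii(q_{12}+q_{21}).
\end{align*}
Since $\sum_i\varphi_iI\xi_i=-\sum_lK_lIe_l$, we have $\sum_i|\varphi_iI\xi_i|^2=c^2(m_1^2+m_2^2+|x|^2)$. Summing over $l$, we obtain
\begin{equation}\label{eq:Pbound}
P(I)\geq|z|^2+|z'|^2+2f\big(\langle Ix,y\rangle+\langle Ix',y'\rangle\big)-2c^2|x|^2.
\end{equation}

We now compare $z$ with $z'$. Extend $g$ complex-bilinearly and put $p=p_1+\ii p_2$, so that $g(p,p)=0$. Let $p^i$ be the component of $p$ in $\D_i\otimes\mathbb C$. By \eqref{eq:LC},
\[ \mathcal K:=K_1+\ii K_2=\zeta_1\varphi_1+\zeta_2\varphi_2 \]
for some $\zeta_i\in\mathbb C$. With $m=m_1+\ii m_2$, we have $\mathcal Kp=-\ii mp+z'$ and $\overline{\mathcal K}p=-\ii\bar mp+z$. Both vectors have squared norm $\sum_i|\zeta_i|^2|p^i|^2$, so $|z|=|z'|$. Since $g(p^2,p^2)=-g(p^1,p^1)$,
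\[ g(z',z')=(\zeta_1^2-\zeta_2^2)\,g(p^1,p^1),\qquad g(z,z)=(\bar\zeta_1^2-\bar\zeta_2^2)\,g(p^1,p^1). \]
These numbers have the same modulus. The identity $4|x\wedge y|^2=|z|^4-|g(z,z)|^2$ then gives $|x'\wedge y'|=|x\wedge y|$. Consequently $|\langle Ix',y'\rangle|\leq|x'\wedge y'|\leq|x|\,|y|$, and \eqref{eq:Pbound} yields
\[ P(I)\geq2|x|^2+2|y|^2-4|f|\,|x|\,|y|-2(1-f^2)|x|^2=2\big(|f|\,|x|-|y|\big)^2\geq0.\qedhere \]
\end{proof}

\end{document}
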